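\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{{\rm h}}
\newcommand{\ini}{{\rm in}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the semiclassical limit of GP equation]
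{A short proof of the semiclassical limit of the Gross-Pitaevskii equation with Dirichlet boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gui and Zhang on the WKB expansion of the Gross-Pitaevskii equation in the 3-D upper half space with Dirichlet boundary condition, where a boundary layer is present at leading order. We keep their regularity, smallness condition and time scale, and obtain the error $o(\e^{m-1})$ in $W^{1,\infty}$ in place of $O(\e^{m-1})$. The stability proof uses one energy identity. Higher regularity of the linearized flow follows from it by duality and Duhamel's formula, and the exact solution is then found by a contraction argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior as $\e\to0$ of solutions to the Gross-Pitaevskii equation in $\Omega=\R^3_+=\{x=(y,z):\,y\in\R^2,\ z>0\}$:
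\begin{equation}\label{GP}
\begin{cases}
i\e\p_t\Psi^\e+\frac{\e^2}2\D\Psi^\e=(|\Psi^\e|^2-1)\Psi^\e,\\
\Psi^\e|_{z=0}=1,\qquad \Psi^\e|_{t=0}=\Psi_0^\e=a_0^\e\, e^{i\vf_0^\e/\e},
\end{cases}
\end{equation}
with $\Psi^\e\to1$ as $|x|\to\infty$. The initial amplitude and phase are real and have expansions
\begin{equation}\label{data}
a_0^\e=\sum_{k=0}^{m+2}\e^ka_k^\ini+\e^{m+2}r_a^\e,\qquad
\vf_0^\e=\sum_{k=0}^{m+2}\e^k\vf_k^\ini+\e^{m+2}r_\vf^\e,
\end{equation}
whose remainders tend to zero. The precise assumptions are given in Section \ref{S3}.

Problems of this type arise in the study of superfluid flow past an obstacle \cite{PNB}. For real $a$ and $\vf$, the function $ae^{i\vf/\e}$ solves the equation in \eqref{GP} if and only if the quantity
\begin{equation}\label{res}
\cR(a,\vf)=a\Bigl(\p_t\vf+\frac12|\na\vf|^2+a^2-1\Bigr)-\frac{\e^2}2\D a
-i\e\Bigl(\p_ta+\na\vf\cdot\na a+\frac a2\D\vf\Bigr)
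\end{equation}
vanishes. Dropping $\e^2\D a$ gives the compressible Euler system for the density $a^2$ and the velocity $\na\vf$.

Without boundary, this limit was justified by G\'erard \cite{Ge} for analytic data and by Grenier \cite{Gr} for Sobolev data. With the Neumann condition, Lin and Zhang \cite{LZ} proved the convergence of density and momentum, and Chiron and Rousset \cite{CR} justified the full expansion, in which the boundary layer has amplitude $\e$. With the Dirichlet condition the layer has amplitude one, because the limit system cannot retain the condition $a|_{z=0}=1$. Gui and Zhang \cite{GZ} justified the expansion in this case when the leading terms of the data are small. We know of no other proof of their theorem. Other boundary conditions are studied, for the Euler-Korteweg system, in \cite{AC,AV}.

Our aim is a simpler proof of the theorem of \cite{GZ}. There, three tangential space-time derivatives of the error are estimated in the energy norm. This requires a hierarchy of energies corrected by commutators, and anisotropic estimates for each nonlinear term. We use instead that the linearized flow is symplectic, so that its transpose obeys the same energy estimate. This bounds the high frequency part of the flow in $L^2$, hence the flow itself in $H^2$. One horizontal derivative is then added by Duhamel's formula. The resulting space is an algebra of Lipschitz functions, and the contraction principle applies at once. The construction of the profiles is shortened as well. One linear lemma yields all the outer profiles, including the leading one, and the layers are reduced to ordinary differential equations with one scalar parameter.

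Several ingredients are not new. The expansion, the reduction of the outer problems to wave equations, the integration of the layer equations, and the basic energy with its control by Hardy's inequality come from \cite{GZ}. The form of the error equation and the energy norm go back to \cite{CR}. The passage from $H^1$ to $L^2$ is a lemma of Krein and Lax \cite{Lax}, whose proof we recall. Trading one time derivative for two space derivatives is Kato's device \cite{Ka}. The multiplier in Section \ref{S4} is classical, see \cite{Ho,LLT}. No result of \cite{GZ} is used. Besides standard functional analysis, we quote only the solvability of the linear wave equation with smooth coefficients and data.

\medskip
We close with notation. Put $\Omega_T=(0,T)\times\Omega$, $\Sigma_T=(0,T)\times\R^2$, $\na_\h=\na_y$, $\p=(\p_t,\na)$ and $\cT=(\p_t,\na_\h)$. The trace of $g$ on $\{z=0\}$ is $\ov g$, the complex conjugate of $w$ is $w^*$, and $[F]_\e(t,x)=F(t,y,z/\e)$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\langle f,g\rangle=\re\int_\Omega fg^*\,dx$ for its real inner product. Constants $K$ depend only on the regularity index $s_0$. Constants $C$, and those implied by $\lesssim$, may also depend on the data and the time interval, but never on $\e\in(0,1]$.

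\section{Formal asymptotic analysis}\label{S2}

We recall the expansion of \cite{GZ}:
\begin{equation}\label{ansatz}
a^\e\sim\sum_{k\ge0}\e^k\bigl(a_k+[A_k]_\e\bigr),\qquad
\vf^\e\sim\sum_{k\ge0}\e^k\bigl(\vf_k+[\Phi_k]_\e\bigr),\qquad \Phi_0=0,
\end{equation}
where $A_k(t,y,Z)$ and $\Phi_k(t,y,Z)$ decay rapidly as $Z\to\infty$. The initial and boundary conditions are
\begin{equation}\label{bc}
(a_k,\vf_k)|_{t=0}=(a_k^\ini,\vf_k^\ini),\qquad
\ov{\vf_k}+\Phi_k|_{Z=0}=0,\qquad
\ov{a_k}+A_k|_{Z=0}=\begin{cases}1,&k=0,\\0,&k\ge1.\end{cases}
\end{equation}

\subsection{Outer expansion}
Insert the series $\sum\e^k(a_k,\vf_k)$ into \eqref{res}. The leading terms give the limit system
\begin{equation}\label{euler}
\p_t(a_0^2)+\dive(a_0^2\na\vf_0)=0,\qquad \p_t\vf_0+\frac12|\na\vf_0|^2+a_0^2=1.
\end{equation}
For $k\ge1$, in terms of $\rho_k=2a_0a_k$, one finds
\begin{equation}\label{outer}
\p_t\rho_k+\dive\bigl(\rho_k\na\vf_0+a_0^2\na\vf_k\bigr)=f_k^a,\qquad
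\p_t\vf_k+\na\vf_0\cdot\na\vf_k+\rho_k=f_k^\vf.
\end{equation}
Here $f_k^a$ is a polynomial in $a_j,\na a_j,\na\vf_j,\D\vf_j$ with $j<k$, and $a_0f_k^\vf-\frac12\D a_{k-2}$ is a polynomial in $a_j,\p\vf_j$ with $j<k$ (we set $a_{-1}=0$). Every monomial has a factor with $j\ge1$.

\subsection{Boundary layer expansion}\label{S22}
Subtract from the value of $\cR$ at \eqref{ansatz} its value at the outer series, put $z=\e Z$, and expand the outer profiles by Taylor's formula. The layer equations say that the coefficient of each power of $\e$ vanishes. Let
\[
\kappa=\ov{\p_z\vf_0},\qquad \alpha=\ov{a_0}+A_0,\qquad \nu=\kappa+\p_Z\Phi_1 .
\]
Since $\ov{\vf_0}=0$, \eqref{euler} gives $\ov{a_0}=(1-\kappa^2/2)^{1/2}$. The equations of order zero are
\begin{equation}\label{layer0}
\p_Z(\alpha^2\nu)=0,\qquad \p_Z^2\alpha=\alpha(\nu^2+2\alpha^2-2).
\end{equation}
Those of order $k\ge1$ are their linearizations, with sources:
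\begin{equation}\label{layerk}
\begin{cases}
\p_Z\bigl(\alpha^2\p_Z\Phi_{k+1}+2\alpha\nu A_k\bigr)=F_k,\\
-\p_Z^2A_k+(6\alpha^2+\nu^2-2)A_k+2\alpha\nu\,\p_Z\Phi_{k+1}=G_k.
\end{cases}
\end{equation}
The sources are polynomials in $Z$, in derivatives of $(A_j,\Phi_{j+1})$ with $j<k$, and in traces of derivatives of $(a_j,\p\vf_j)$ with $j\le k$. Every monomial contains a layer factor.

We shall not need their explicit form. Indeed $\cR$ is a polynomial, with coefficients independent of $\e$, in
\begin{equation}\label{jet}
a,\quad \e\p a,\quad \e^2\D a,\quad \p\vf,\quad \e\D\vf .
\end{equation}
When \eqref{ansatz} is inserted in \eqref{jet}, the functions $a_j,\p\vf_j,A_j,\Phi_{j+1}$ come with the factor $\e^j$, and each of their derivatives in $(t,x)$ brings a further factor $\e$. Taylor's formula has the same property. This gives the following rule.

\smallskip
\noindent{\bf(R)} {\it In a coefficient of $\e^n$, the functions $a_j,\p\vf_j,A_j,\Phi_{j+1}$ carry at most $n-j$ derivatives in $(t,x)$. Before Taylor's formula is applied, they carry at most two.}

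\section{The main result and the scheme of its proof}\label{S3}

Throughout, $m\ge4$ and $s_0\ge2m+13$ are integers, and we put $\sigma_k=s_0-2-2k$. Thus $\sigma_{m+2}\ge7$. As in \cite{GZ}, we assume that
\begin{equation}\label{small}
\bigl\|(a_0^\ini-1,\na\vf_0^\ini)\bigr\|_{H^{s_0-1}}\le c,
\end{equation}
where $c>0$ is small in terms of $s_0$ only, that
\begin{equation}\label{E0}
\cE_0=\bigl\|(a_0^\ini-1,\na\vf_0^\ini)\bigr\|_{H^{s_0-1}}^2+\sum_{k=1}^{m+2}\bigl\|(a_k^\ini,\na\vf_k^\ini)\bigr\|^2_{H^{s_0-2k-1}}<\infty,
\end{equation}
and that the compatibility conditions
\begin{equation}\label{comp}
\p_t^\ell(\vf_k+\Phi_k)(0,y,0)=0\qquad(0\le k\le m+2,\quad 0\le\ell\le s_0-2k-1)
\end{equation}
hold. The time derivatives at $t=0$ are computed from the equations of Section \ref{S2}. These assumptions are in force in all the statements below.

For a function of $(t,x)$ we write $|f(t)|_s=\sum_{|\beta|\le s}\|\p^\beta f(t)\|$. The limit system is solved in Section \ref{S4}.

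\begin{prop}\label{P1}
There is $\mathcal C>0$, depending only on $s_0$, such that for $T_0=\mathcal Cc^{-1}$ the system \eqref{euler}, with data $(a_0^\ini,\vf_0^\ini)$ and $\ov{\vf_0}=0$, has a unique solution on $[0,T_0]$ satisfying
\begin{equation}\label{bound0}
\sup_{t\le T_0}\,\bigl|(a_0-1,\p\vf_0)(t)\bigr|_{\sigma_0}\le Kc .
\end{equation}
\end{prop}

In particular we may assume $|\p_z\vf_0|\le\frac12$. The layers will belong to the following classes.

\begin{defi}
Let $\fS$ be the space of smooth functions on $[-\frac12,\frac12]\times[0,\infty)$ all of whose derivatives decay faster than any power of the second variable, uniformly in the first. For $3\le s\le\sigma_0$, let $\cL^s$ be the space of finite sums of functions
\[
\ov h(t,y)\,f\bigl(\kappa(t,y),Z\bigr)\qquad\text{with } h\in H^s(\Omega_{T_0}),\ f\in\fS .
\]
\end{defi}

The next two propositions are proved in Sections \ref{S5} and \ref{S6}.

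\begin{prop}\label{P2}
{\rm(i)} The system \eqref{layer0} has a unique rapidly decaying solution $(A_0,\Phi_1)$ with $\alpha>0$ and $\alpha|_{Z=0}=1$. Both components have the form $\kappa f(\kappa,Z)$, with $f\in\fS$ independent of the data.

{\rm(ii)} If $F_k,G_k\in\cL^s$ and $a_k\in H^s(\Omega_{T_0})$, then \eqref{layerk} has a unique solution with $A_k,\Phi_{k+1}\in\cL^s$ and $A_k|_{Z=0}=-\ov{a_k}$.
\end{prop}

\begin{prop}\label{P3}
The equations of Section \ref{S2} determine unique profiles with
\[
a_k,\p\vf_k\in H^{\sigma_k}(\Omega_{T_0})\quad(1\le k\le m+2),\qquad
A_k,\Phi_{k+1}\in\cL^{\sigma_k}\quad(0\le k\le m+1).
\]
\end{prop}

The approximate solution of \cite{GZ} is $\Psi^{a,m}=a^{\e,m}e^{i\vf^{\e,m}/\e}$, where
\[
a^{\e,m}=\sum_{k=0}^{m+1}\e^k\bigl(a_k+[A_k]_\e\bigr),\qquad
\vf^{\e,m}=\sum_{k=0}^{m+2}\e^k\bigl(\vf_k+[\Phi_k]_\e\bigr).
\]
The initial datum is required to satisfy the boundary condition and to match this expansion (see Remark \ref{R1}):
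\begin{equation}\label{match}
\begin{gathered}
a_0^\e=a^{\e,m}(0)+\e^{m+2}(a^\ini_{m+2}+r_a^\e),\qquad \vf_0^\e=\vf^{\e,m}(0)+\e^{m+2}r_\vf^\e,\\
\ov{a_0^\e}=1,\qquad \ov{\vf_0^\e}=0,\qquad
\eta_\e:=\e^{1/2}+\bigl\|(r_a^\e,\na r_\vf^\e)\bigr\|_{H^{s_0-2m-5}}\xrightarrow[\e\to0]{}0 .
\end{gathered}
\end{equation}
By \eqref{bc}, the traces of $r_\vf^\e$ and $a^\ini_{m+2}+r_a^\e$ vanish. Letting $\e\to0$ shows that the traces of $a^\ini_{m+2}$ and $r_a^\e$ vanish separately. Hence the functions
\begin{equation}\label{aphi}
a=a^{\e,m}+\e^{m+2}\bigl(a_{m+2}-\ov{a_{m+2}}\,e^{-z/\e}+r_a^\e\bigr),\qquad
\vf=\vf^{\e,m}+\e^{m+2}r_\vf^\e
\end{equation}
satisfy $\ov a=1$, $\ov\vf=0$ and $(a,\vf)|_{t=0}=(a_0^\e,\vf_0^\e)$ exactly. Set
\[
R=\cR(a,\vf),\qquad \omega(z)=\e+\frac{\e}{\e+z}.
\]
The following estimates, also proved in Section \ref{S6}, are all that the stability argument uses.

\begin{prop}\label{P4}
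For $|\beta|\le2$ and $0\le\ell\le2$ we have, uniformly on $[0,T_0]$,
\begin{gather}
|(\e\na)^\ell(a-1,\na\vf)|\le(Kc+C\e)\,\omega^\ell,\qquad
|\cT^\beta(\e\na)^\ell(a,\p\vf)|\lesssim\omega^\ell,\label{coef}\\
|\cT^\beta R|\lesssim\e^{m+2},\qquad
\|\re\cT^\beta R\|+\|\omega^{-1}\im\cT^\beta R\|\lesssim\eta_\e\,\e^{m+2}.\label{resid}
\end{gather}
\end{prop}

We look for $\Psi^\e=(a+w)e^{i\vf/\e}$. Then \eqref{GP} becomes
\begin{equation}\label{weq}
i\e\p_tw=Lw+R+Q(w),\qquad \ov w=0,\qquad w|_{t=0}=0,
\end{equation}
where $Q(w)=a(|w|^2+2w\re w)+|w|^2w$ and
\[
\begin{gathered}
Lw=-\frac{\e^2}2\D w-i\e Dw+Vw+2a^2\re w,\\
D=\na\vf\cdot\na+\frac12\D\vf,\qquad V=\p_t\vf+\frac12|\na\vf|^2+a^2-1 .
\end{gathered}
\]
We use three spaces, with the norms
\[
\begin{aligned}
X_1&=H_0^1(\Omega),& N_1(w)&=\bigl(\|\re w\|^2+\e^2\|w\|_{H^1}^2\bigr)^{1/2},\\
X_2&=H^2(\Omega)\cap X_1,& N_2(w)&=N_1(w)+\e^2\|\D w\|,\\
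X_3&=\{w\in X_2:\na_\h w\in X_2\},\qquad& N_3(w)&=N_2(w)+\e^2N_2(\na_\h w).
\end{aligned}
\]
The central step, carried out in Section \ref{S7}, is the following.

\begin{prop}\label{P5}
Let $S(t,s)$ be the propagator of $i\e\p_tw=Lw$, $\ov w=0$. For $\e$ small,
\[
N_j\bigl(S(t,s)f\bigr)\lesssim N_j(f)\qquad(f\in X_j,\quad j=1,2,3,\quad s,t\in[0,T_0]).
\]
\end{prop}

In Section \ref{S8} we deduce the main result, which is \cite[Theorem 3.2]{GZ} with a slightly better error.

\begin{thm}\label{main}
Let $m\ge4$ and $s_0\ge2m+13$ be integers, and let $c>0$ be sufficiently small in terms of $s_0$. Assume \eqref{small}, \eqref{E0}, \eqref{comp} and \eqref{match}. Then there is $\e_0>0$ such that for $0<\e<\e_0$ the problem \eqref{GP} has a unique solution $\Psi^\e\in\Psi_0^\e+L^\infty(0,T_0;H^1_0\cap L^\infty)$, where $T_0=\mathcal Cc^{-1}$, and
\begin{equation}\label{final}
\bigl\|e^{-i\vf^{\e,m}/\e}(\Psi^\e-\Psi^{a,m})\bigr\|_{L^\infty(0,T_0;W^{1,\infty})}\le C\eta_\e\,\e^{m-1}.
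\end{equation}
In particular, if $\cE_0>0$ and $\e_0$ is small enough, the left side is at most $\cE_0^{1/2}\e^{m-1}$.
\end{thm}

\begin{rmk}\label{R1}
For data of the form \eqref{data}, the first line of \eqref{match} says that the layers vanish at $t=0$. This matching, and the boundary condition for the datum, are not listed in \cite[Theorem 3.2]{GZ}. They are used in its proof, when the initial and boundary values of the error are written down in \cite[Section 9]{GZ}. We state them because some such condition is necessary. For example, \eqref{comp} does not force $a_0^\ini=1$ on the boundary, and if this fails, the error for the data \eqref{data} is of order one already at $t=0$. Note that \eqref{match} also admits data which contain the layers. No higher order compatibility condition for \eqref{GP} itself is needed.
\end{rmk}

\begin{rmk}
After Proposition \ref{P1}, the value of $T_0$ plays no role. The theorem holds on any finite interval on which the limit solution satisfies a bound of the form \eqref{bound0}, in particular on the interval of \cite{GZ}. If $\cE_0=0$, then $\Psi^{a,m}\equiv1$, and a bound by $C\cE_0^{1/2}\e^{m-1}$ can hold only in the trivial case $\Psi_0^\e\equiv1$, where it follows from uniqueness.
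\end{rmk}

\section{The local well-posedness of the limit system}\label{S4}

Eliminating $a_0^2$ from \eqref{euler} gives $P_{\p\vf_0}\vf_0=0$, where for $U=(U_0,u)\in\R\times\R^3$
\[
P_U=\p_t^2+2u\cdot\na\p_t+\sum_{i,j=1}^3u_iu_j\p_i\p_j-\Bigl(1-U_0-\frac12|u|^2\Bigr)\D .
\]
Let $3\le s\le s_0$. Then $H^s(\Omega_T)$ is an algebra contained in $L^\infty$. Moreover $\|gh\|\le K\|g\|_{H^i}\|h\|_{H^j}$ for nonnegative integers with $i+j\ge2$. By Leibniz' rule, at each fixed time,
\begin{equation}\label{prod}
|gh|_k\le K|g|_s|h|_k\quad(k\le s),\qquad
\|[\p^\beta,g]h\|\le K|g|_s|h|_{s-1}\quad(|\beta|\le s).
\end{equation}
On $\Omega_T$ or $\Sigma_T$, let $H^s_\flat$ be the space of $f\in H^s$ with $\p_t^jf|_{t=0}=0$ for $j<s$. It is the closure in $H^s$ of the space $C_\flat^\infty$ of functions which are smooth up to the boundary, have bounded support, and vanish near $t=0$. It is an ideal of $H^s$.

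\begin{lem}\label{wave}
Let $T\ge1$ and $P=P_U+b\cdot\p$, with $\sup_t|(U,b)(t)|_s\le\delta$ and $\delta$ small in terms of $s_0$. Let $f\in H^s(\Omega_T)$, $g\in H^{s+1}(\Sigma_T)$, and let $\psi$ satisfy
\begin{equation}\label{flat}
\p\psi\in H^{s+1}(\Omega_T),\qquad f-P\psi\in H^s_\flat(\Omega_T),\qquad g-\ov\psi\in H_\flat^{s+1}(\Sigma_T).
\end{equation}
Then the problem $P\phi=f$, $\ov\phi=g$ has a unique solution $\phi\in\psi+H^{s+1}_\flat(\Omega_T)$, and
\begin{equation}\label{west}
\sup_{t\le T}|\p\phi(t)|_s\le Ke^{K\delta T}\Bigl(|\p\psi(0)|_s+\|g\|_{H^{s+1}(\Sigma_T)}+\int_0^T|f|_s\,dt\Bigr).
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1.} The a priori estimate.

Let $\Box=\p_t^2-\D$. If $\p\phi\in H^1(\Omega_T)$, integration by parts gives
\[
\int_\Omega\Box\phi\,(2\phi_t+\phi_z)\,dx=\frac d{dt}\int_\Omega\bigl(|\p\phi|^2+\phi_t\phi_z\bigr)dx
+\frac12\int_{z=0}\bigl(\phi_z^2+4\phi_z\phi_t+\phi_t^2-|\na_\h\phi|^2\bigr)dy .
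\]
The coefficients of $P-\Box$ are $O(\delta)$ in $W^{1,\infty}(\Omega_T)$. So replacing $\Box$ by $P$ changes the two quadratic forms by $O(\delta)|\p\phi|^2$ and adds a term $O(\delta)\|\p\phi\|^2$. The first form stays positive definite, and the second stays above $-K|\cT\phi|^2$. Hence
\begin{equation}\label{w0}
\|\p\phi(t)\|\le K\Bigl(\|\p\phi(0)\|+\|\cT\ov\phi\|_{L^2(\Sigma_T)}+\int_0^t\bigl(\|P\phi\|+\delta\|\p\phi\|\bigr)d\tau\Bigr).
\end{equation}
With Gronwall's lemma, this proves uniqueness.

Suppose now that $\p\phi\in H^{s+1}(\Omega_T)$, $P\phi=f$ and $\ov\phi=g$. Apply \eqref{w0} to $\cT^\beta\phi$ for $|\beta|\le s$, noting that $\|[\cT^\beta,P]\phi\|\le K\delta|\p\phi|_s$ by \eqref{prod}. The identity $\p_z^2\phi=\p_t^2\phi-\D_\h\phi-f+(P-\Box)\phi$ gives, by induction on the number of normal derivatives,
\[
|\p\phi|_s\le K\Bigl(\sum_{|\beta|\le s}\|\p\cT^\beta\phi\|+|f|_{s-1}+\delta|\p\phi|_s\Bigr).
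\]
The last term is absorbed, and $|f(t)|_{s-1}\le K|\p\phi(0)|_s+\int_0^t|f|_s\,d\tau$. Gronwall's lemma yields \eqref{west}, with $|\p\phi(0)|_s$ on the right.

{\bf Step 2.} Existence.

We use the following classical result, see \cite{Ik} or \cite[Theorem 24.1.1]{Ho}. If $U,b$ are smooth with bounded support, $U$ is small in $L^\infty$, and $f,g\in C_\flat^\infty$, then $P\phi=f$, $\ov\phi=g$ has a solution in $C^\infty_\flat$. (By finite speed of propagation, $\Omega$ may be replaced here by a large bounded smooth domain.)

By extension, mollification and truncation, choose such coefficients $(U_n,b_n)$ tending to $(U,b)$ in $H^s(\Omega_T)$, with $\sup_t|(U_n,b_n)|_s\le K\delta$. Choose $f_n,g_n\in C_\flat^\infty$ with $f_n\to f-P\psi$ in $H^s$ and $g_n\to g-\ov\psi$ in $H^{s+1}$. Let $\phi_n\in C_\flat^\infty$ solve $P_n\phi_n=f_n$, $\ov{\phi_n}=g_n$. Then $P_n(\psi+\phi_n)\to f$ in $H^s$, and the trace of $\psi+\phi_n$ tends to $g$ in $H^{s+1}$. Step 1 applies to $\psi+\phi_n$, so $(\phi_n)$ is bounded in $H_\flat^{s+1}$. A weak limit gives the solution and \eqref{west}.
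\end{proof}

\begin{rmk}\label{lift}
The function $\psi$ encodes the Cauchy data $(\psi_0,\psi_1)$. Suppose that $\na\psi_0,\psi_1\in H^{s+1}$ and that $U,b,f\in H^{s+1}(\Omega_T)$. By \eqref{prod}, the equation determines recursively the values $\psi_j\in H^{s+2-j}$ of $\p_t^j\phi(0)$ for $2\le j\le s+1$. The inverse trace theorem gives $\psi\in\psi_0+H^{s+2}(\Omega_\infty)$ with $\p_t^j\psi(0)=\psi_j$ for $j\le s+1$, and
\[
\sup_t|\p\psi(t)|_s\le K\Bigl(\|\na\psi_0\|_{H^{s+1}}+\sum_{j=1}^{s+1}\|\psi_j\|_{H^{s+2-j}}\Bigr).
\]
Then \eqref{flat} holds as soon as $\ov{\psi_j}=\p_t^jg(0)$ for $j\le s$. The same construction applies to the quasilinear equation $P_{\p\phi}\phi=0$, and gives $P_{\p\psi}\psi\in H^s_\flat$.
\end{rmk}

\begin{proof}[Proof of Proposition \ref{P1}]
Take $s=\sigma_0$, $\psi_0=\vf_0^\ini$ and $\psi_1=1-(a_0^\ini)^2-\frac12|\na\vf_0^\ini|^2$. By Remark \ref{lift}, \eqref{small} and \eqref{comp}, there is $\psi$ with $P_{\p\psi}\psi\in H^s_\flat$, $\ov\psi\in H_\flat^{s+1}$ and $\sup_t|\p\psi|_s\le Kc$. Let $\delta=K_1c$ and $T_0=\theta/\delta$, with $K_1$ large and $\theta\le1$ small in terms of $s_0$. The set
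\[
\mathcal B=\Bigl\{\phi\in\psi+H_\flat^{s+1}(\Omega_{T_0}):\ \sup_t|\p\phi|_s\le\delta\Bigr\}
\]
contains $\psi$. By weak compactness it is complete for the distance $\sup_t\|\p(\phi_1-\phi_2)\|$.

For $\phi\in\mathcal B$ we have $P_{\p\phi}\psi\in H^s_\flat$, because $H^s_\flat$ is an ideal. Lemma \ref{wave} gives a solution $\hat\phi$ of $P_{\p\phi}\hat\phi=0$ with zero trace and $\sup_t|\p\hat\phi|_s\le Ke^{K\theta}c\le\delta$. For two elements of $\mathcal B$,
\[
\|P_{\p\phi_1}(\hat\phi_1-\hat\phi_2)\|=\|(P_{\p\phi_2}-P_{\p\phi_1})\hat\phi_2\|\le K\delta\|\p(\phi_1-\phi_2)\| .
\]
By \eqref{w0}, the map $\phi\mapsto\hat\phi$ has Lipschitz constant at most $Ke^{K\theta}\theta<1$. Its fixed point is $\vf_0$, and the same difference estimate gives uniqueness. Finally set $a_0=(1-\p_t\vf_0-\frac12|\na\vf_0|^2)^{1/2}$. The binomial series and \eqref{prod} give \eqref{bound0}.
\end{proof}

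\section{Solvability of the boundary layer equations}\label{S5}

We first list the properties of $\cL^s$, which follow from its definition. It is an algebra. It is stable under $\p_Z$ and $\int_Z^\infty$, and under multiplication by $Z$, by traces of functions in $H^s(\Omega_{T_0})$, and by functions of $(\kappa,Z)$ with bounded derivatives of all orders. By the chain rule, $\cT\cL^s\subset\cL^{s-1}$ for $s\ge4$. The value of $\ov hf(\kappa,Z)$ at $Z=0$ is the trace of $hf(\p_z\vf_0,0)\in H^s(\Omega_{T_0})$, so it lies in $H^{s-1}(\Sigma_{T_0})$. Finally, each $F\in\cL^3$ satisfies
\begin{equation}\label{decay}
|F(t,y,Z)|\le\zeta(t,y)(1+Z)^{-2}\quad\text{for some }\zeta\in L^\infty\bigl(0,T_0;L^2\cap L^\infty(\R^2)\bigr).
\end{equation}

\begin{proof}[Proof of Proposition \ref{P2}]
We regard $\kappa\in[-\frac12,\frac12]$ as a parameter and put $\lambda=(1-\kappa^2/2)^{1/2}$, so that $\alpha=\lambda+A_0$.

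(i) The first equation of \eqref{layer0} means $\nu=\kappa\lambda^2/\alpha^2$. The second becomes
\begin{equation}\label{ode}
\p_Z^2\alpha=\kappa^2\lambda^4\alpha^{-3}+2\alpha^3-2\alpha=H\p_\alpha H,\qquad
H=(\alpha^2-\lambda^2)\Bigl(1-\frac{\kappa^2}{\alpha^2}\Bigr)^{1/2}.
\end{equation}
A decaying solution satisfies $(\p_Z\alpha)^2=H^2$, which fixes $\p_Z\alpha(0)$ up to sign. The two resulting solutions of \eqref{ode} are those of $\p_Z\alpha=\pm H$, $\alpha(0)=1$. They coincide if $\kappa=0$. Otherwise the one with the plus sign increases and cannot tend to $\lambda<1$. So we must solve
\[
\p_ZA_0=-H(\kappa,A_0),\qquad A_0|_{Z=0}=1-\lambda .
\]
For $A\ge0$ the function $H(\kappa,A)$ is smooth, $H(\kappa,0)=0$, and $\p_AH\ge2(\alpha^2-\kappa^2)^{1/2}\ge1$. Hence $A_0$ is global and smooth, and $0\le A_0\le e^{-Z}$. Since $\p_\kappa^jH(\kappa,0)=0$, differentiation in $\kappa$ gives inductively
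\[
\bigl|(\p_Z+\p_AH)\p_\kappa^jA_0\bigr|\le C_j\sum_{i<j}|\p_\kappa^iA_0| .
\]
So every $\p_\kappa^jA_0$ decays rapidly, and by the equation so do its derivatives in $Z$. Thus $A_0\in\fS$, and $\Phi_1=\kappa\int_Z^\infty(1-\lambda^2/\alpha^2)\,dZ'\in\fS$. Both vanish at $\kappa=0$, so both are divisible by $\kappa$ in $\fS$.

(ii) Integrating the first equation of \eqref{layerk} turns the system into
\[
\alpha^2\p_Z\Phi_{k+1}=-2\alpha\nu A_k-\int_Z^\infty F_k\,dZ',\qquad
(-\p_Z^2+\mu)A_k=G_k+\frac{2\nu}\alpha\int_Z^\infty F_k\,dZ',
\]
where $\mu=6\alpha^2-3\nu^2-2\ge1$, since $\alpha^2\ge\frac78$ and $|\nu|\le\frac12$. The first relation determines $\Phi_{k+1}\in\cL^s$ from $A_k\in\cL^s$. In the second, take $A_k+\ov{a_k}e^{-Z}$ as the unknown. By linearity it then suffices to solve
\[
(-\p_Z^2+\mu)A=f,\qquad A|_{Z=0}=0
\]
in $\fS$, for $f\in\fS$. The Lax-Milgram lemma gives a unique solution in $H^1_0(\R_+)$, and it is smooth in $(\kappa,Z)$. The maximum principle gives $|A(Z)|\le\frac12\int_0^\infty e^{-|Z-Z'|}|f(Z')|\,dZ'$, so $A$ decays rapidly. Its derivatives in $\kappa$ solve problems of the same form, and its derivatives in $Z$ are controlled by the equation. Hence $A\in\fS$.
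\end{proof}

\section{The other profiles and the residual}\label{S6}

In this section $H^s$ stands for $H^s(\Omega_{T_0})$ unless another domain is shown.

\begin{proof}[Proof of Proposition \ref{P3}]
Suppose that $(a_j,\vf_j)$ and $(A_j,\Phi_{j+1})$ are known for $j<k$, where $k\ge1$. Eliminating $\rho_k$ from \eqref{outer} gives
\[
(P_{\p\vf_0}+b\cdot\p)\vf_k=\p_tf_k^\vf+\dive(f_k^\vf\na\vf_0)-f_k^a,\qquad \ov{\vf_k}=-\Phi_k|_{Z=0}.
\]
Here $b$ is a polynomial in $\p\vf_0,\p^2\vf_0$ without constant term, so $\sup_t|b|_{\sigma_0-1}\le Kc$. Since $\sigma_{k-1}=\sigma_k+2$, we have $f_k^\vf\in H^{\sigma_k+2}$ and $f_k^a\in H^{\sigma_k+1}$. Thus the right side lies in $H^{\sigma_k+1}$, and the boundary datum lies in $H^{\sigma_k+1}(\Sigma_{T_0})$. The Cauchy data
\[
\psi_0=\vf_k^\ini,\qquad\psi_1=f_k^\vf(0)-\na\vf_0^\ini\cdot\na\vf_k^\ini-2a_0^\ini a_k^\ini
\]
satisfy $\na\psi_0,\psi_1\in H^{\sigma_k+1}(\Omega)$. By \eqref{comp}, Remark \ref{lift} and Lemma \ref{wave} with $s=\sigma_k$, there is a unique solution with $\p\vf_k\in H^{\sigma_k}$. The second equation of \eqref{outer} then defines $a_k\in H^{\sigma_k}$, and $a_k(0)=a_k^\ini$.

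Let $k\le m+1$. Since $\sigma_j-(k-j)\ge\sigma_k$ for $j\le k$, rule (R) shows that $F_k,G_k\in\cL^{\sigma_k}$. Proposition \ref{P2} gives $A_k,\Phi_{k+1}\in\cL^{\sigma_k}$, which closes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Put $A_{m+2}=-\ov{a_{m+2}}e^{-Z}\in\cL^{\sigma_{m+2}}$. All the terms of $a-1$ and $\p\vf$ come from functions in $H^7\subset W^{4,\infty}$ or in $\cL^7$. As $\e\le\omega$ and $(1+z/\e)^{-1}\le\omega$, the second bound of \eqref{coef} follows from \eqref{decay}. In the first bound, every term has an extra factor $\e$, except for $(\e\na)^\ell(a_0-1,\na\vf_0)$ and $[\p_Z^\ell(A_0,\p_Z\Phi_1)]_\e$. These are at most $Kc\,\omega^\ell$ by \eqref{bound0} and Proposition \ref{P2}(i).

To prove \eqref{resid}, write $R=R^{\rm o}+R^{\rm b}+R^{\rm r}$. Here $R^{\rm o}$ is the value of $\cR$ at $\sum_{k\le m+2}\e^k(a_k,\vf_k)$, $R^{\rm b}$ is the increment due to the layers, and $R^{\rm r}$ is the further increment due to $r_a^\e,r_\vf^\e$.

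By the outer equations and (R), $\re R^{\rm o}=O(\e^{m+3})$ and $\im R^{\rm o}=O(\e^{m+4})$ in $H^5$. So $R^{\rm o}$ satisfies \eqref{resid}.

By (R), $R^{\rm b}$ is a finite sum of terms $\e^nh\,[F]_\e$, where $h\in\mathbb C+H^s$, $F\in\cL^s$ and $s=\max(\sigma_n,5)$. If $d=m+2-n>0$, write
\[
h=\sum_{j<d}\frac{z^j}{j!}\,\ov{\p_z^jh}+z^dh_d,\qquad
h_d=\int_0^1\frac{(1-\theta)^{d-1}}{(d-1)!}\,\p_z^dh(t,y,\theta z)\,d\theta .
\]
The contributions of the Taylor polynomials add up to zero, by the layer equations of orders $0,\dots,m+1$. What is left of the term is $\e^{m+2}h_d[Z^dF]_\e$, and $\cT^\beta h_d$ is bounded because $\sigma_n-d\ge5$. Hence \eqref{decay} gives
\[
|\cT^\beta R^{\rm b}|\le\e^{m+2}\zeta(t,y)(1+z/\e)^{-2},\qquad\text{so}\qquad
\|\omega^{-1}\cT^\beta R^{\rm b}\|\lesssim\e^{m+5/2}.
\]

Finally, $r_a^\e$ and $r_\vf^\e$ change the quantities \eqref{jet}, and their derivatives $\cT^\beta$, by $O(\eta_\e\e^{m+2})$ in $L^2\cap L^\infty$. This bounds $\cT^\beta R^{\rm r}$ in $L^2\cap L^\infty$. The imaginary part of $R^{\rm r}$ comes only from $\na\vf\cdot\e\na a+\frac12a\,\e\D\vf$. The factors $\e\na a$ and $\e\D\vf$ are $O(\omega)$ by \eqref{coef}, and their increments carry an extra factor $\e\le\omega$. This gives the weighted bound.
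\end{proof}

\section{The linearized flow}\label{S7}

Hardy's inequality $\|z^{-1}w\|\le2\|\p_zw\|$ gives
\begin{equation}\label{hardy}
\|\omega w\|\le3N_1(w)\qquad(w\in X_1).
\end{equation}
If $g$ is real and $|(\e\na)^\ell g|\lesssim\omega^\ell$ for $\ell\le2$, we therefore have
\begin{equation}\label{mult}
N_2(gw)\lesssim N_2(w),\qquad\text{while}\qquad N_2(w^*)=N_2(w),\qquad N_2(iw)\le2\e^{-1}N_2(w).
\end{equation}
Source terms are measured by $N_*(f)=\|f\|+\sup\{\langle f,w\rangle:w\in X_1,\ N_1(w)\le1\}$. By \eqref{hardy} and \eqref{resid},
\begin{equation}\label{Rstar}
N_*(\cT^\beta R)\lesssim\eta_\e\,\e^{m+2}\qquad(|\beta|\le2).
\end{equation}
Let $L_\beta$, for $\beta\ne0$, be the operator obtained by applying $\cT^\beta$ to the coefficients of $L$. When $\cT^\beta=\p_t$ we write $\dot L$. From now on $c$ and $\e$ are small enough for the next lemma.

\begin{lem}\label{ell}
The operator $L$ is symmetric for $\langle\cdot,\cdot\rangle$. Write $L=-\frac{\e^2}2\D+2\re+M$. For $c$ small in terms of $s_0$, and $\e$ small,
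\begin{gather}
N_*(Mw)\le\tfrac14N_1(w),\qquad N_*(L_\beta w)\lesssim N_1(w)\quad(1\le|\beta|\le2),\label{M}\\
\tfrac14N_1(w)^2\le\langle(L+\e^2)w,w\rangle\le3N_1(w)^2.\label{coer}
\end{gather}
Moreover $L+\e^2:X_2\to L^2$ is invertible, and $N_2\bigl((L+\e^2)^{-1}f\bigr)\le KN_*(f)$.
\end{lem}

\begin{proof}
We have $Mw=-i\e Dw+Vw+2(a^2-1)\re w$, and $D$ is antisymmetric on $X_1$. So for $w=p+iq$ and $w'=p'+iq'$ in $X_1$,
\[
\langle Mw,w'\rangle=\int_\Omega\Bigl(p'\,\e Dq+p\,\e Dq'+V(pp'+qq')+2(a^2-1)pp'\Bigr)dx,
\]
which is symmetric. Since $aV=\frac{\e^2}2\D a+\re R$, Proposition \ref{P4} gives
\[
|a^2-1|\le\delta,\qquad|V|\le\delta\omega^2,\qquad|\e Dw|\le\delta\bigl(\e|\na w|+\omega|w|\bigr),\qquad\text{with }\delta=Kc+C\e .
\]
By \eqref{hardy}, $N_*(Mw)\le K\delta N_1(w)$. The differentiated coefficients obey the same bounds with $C$ in place of $\delta$. This proves \eqref{M}, and \eqref{coer} follows. For $f\in L^2$, the Lax-Milgram lemma gives $w\in X_1$ with $(L+\e^2)w=f$ and $N_1(w)\le4N_*(f)$. The equation and \eqref{M} then bound $\e^2\|\D w\|$, and $w\in X_2$ by elliptic regularity.
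\end{proof}

In terms of $W=e^{i\vf/\e}w$, the equation $i\e\p_tw=Lw$ reads
\begin{equation}\label{W}
i\e\p_tW+\frac{\e^2}2\D W=(2a^2-1)W+a^2e^{2i\vf/\e}W^* .
\end{equation}
The Dirichlet Schr\"odinger group is strongly continuous on $L^2$, $X_1$, $X_2$ and $X_3$. For fixed $\e$, multiplication by $a$ or $e^{\pm i\vf/\e}$ is bounded on these spaces and depends continuously on $t$, by \eqref{coef}. Hence the real-linear propagator $S(t,s)$ exists on each of them for all $s,t\in[0,T_0]$, and solutions with data in $X_2$ are $C^1$ in time with values in $L^2$. Only the uniformity in $\e$ has to be proved.

\begin{proof}[Proof of Proposition \ref{P5}]
Let $w(t)=S(t,s)f$. By density we may assume $f\in X_2$ in Step 1.

{\bf Step 1.} The bound in $X_1$.

Since $\langle Lw,\p_tw\rangle=\langle i\e\p_tw,\p_tw\rangle=0$, and $L-2a^2\re$ is complex-linear and Hermitian,
\[
\frac d{dt}\langle(L+\e^2)w,w\rangle=\langle\dot Lw,w\rangle-4\e\int_\Omega a^2\re w\,\im w\,dx .
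\]
By \eqref{M}, the right side is $O(N_1(w)^2)$. Now \eqref{coer} and Gronwall's lemma give the case $j=1$, in both directions of time.

{\bf Step 2.} An $L^2$ bound at high frequencies.

Let $\Lambda=(1-\e^2\D)^{1/2}$, with the Dirichlet Laplacian, and $\Pi=1-\Lambda^{-2}$. We claim that
\begin{equation}\label{L2}
\|\Pi S(t,s)g\|\lesssim\|g\|\qquad(g\in L^2).
\end{equation}
For $g\in X_1$ the spectral theorem gives $\|\Lambda\Pi g\|\le\e\|\na g\|\le N_1(g)\le2\|\Lambda g\|$. So Step 1 implies
\begin{equation}\label{H1}
\|\Lambda\Pi S(t,s)g\|\le C_0\|\Lambda g\|,
\end{equation}
with $C_0$ independent of $\e$, $s$ and $t$. As $L$ is symmetric, $\langle iw_1,w_2\rangle$ is constant for any two solutions. Thus the transpose of $S(t,s)$ is $-iS(s,t)i$, and that of $B=\Pi S(t,s)\Pi$ is $B^{\sf T}=-i\Pi S(s,t)\Pi i$. By \eqref{H1}, both $B$ and $B^{\sf T}$ are bounded by $C_0$ for the norm $\|\Lambda\cdot\|$. For $g\in X_1$ with $\|g\|=1$, Jensen's inequality for the spectral measure of $B^{\sf T}B$ gives
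\[
\|Bg\|^{2n}=\langle B^{\sf T}Bg,g\rangle^n\le\langle(B^{\sf T}B)^ng,g\rangle\le C_0^{2n}\|\Lambda g\| .
\]
Letting $n\to\infty$ shows that $B$ is bounded by $C_0$ on $L^2$. So is $\Pi S(t,s)\Lambda^{-2}$, by \eqref{H1}. The sum of these two operators is $\Pi S(t,s)$, which proves \eqref{L2}.

{\bf Step 3.} The bound in $X_2$.

By \eqref{M}, the equation gives
\begin{equation}\label{trade}
\bigl\|i\e\p_tw+\tfrac{\e^2}2\D w\bigr\|\le3N_1(w).
\end{equation}
In particular $\|\e\p_tw(s)\|\le3N_2(f)$. Duhamel's formula for difference quotients in time yields, in $L^2$,
\[
\e\p_tw(t)=S(t,s)\,\e\p_tw(s)-\int_s^tS(t,\tau)\bigl(i\dot Lw(\tau)\bigr)d\tau .
\]
From \eqref{L2}, \eqref{M} and Step 1 we get $\|\Pi\e\p_tw(t)\|\lesssim N_2(f)$. Then $\|\Pi\e^2\D w(t)\|\lesssim N_2(f)$ by \eqref{trade}. The remaining part is $(1-\Pi)\e^2\D w=-\Pi w$, whose norm is at most $N_1(w)$. This proves the case $j=2$.

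{\bf Step 4.} The bound in $X_3$.

Let $f\in X_3$, let $\p_y$ be a horizontal derivative, and put
\[
\Gamma w=e^{-i\vf/\e}\p_yW=\p_yw+i\e^{-1}(\p_y\vf)w .
\]
Differentiating \eqref{W} gives $\p_t\Gamma w=(i\e)^{-1}L\Gamma w+F$, where
\[
F=-i\e^{-1}\p_y(a^2)(2w+w^*)+2\e^{-2}a^2(\p_y\vf)w^*
\]
contains no derivative of $w$. By \eqref{mult} and Step 3,
\[
N_2(F)+N_2(\Gamma w-\p_yw)\lesssim\e^{-2}N_2(f).
\]
Duhamel's formula and Step 3 now give $N_2(\p_yw(t))\lesssim N_2(\p_yf)+\e^{-2}N_2(f)$, which is the case $j=3$.
\end{proof}

\section{Validity of the WKB expansion}\label{S8}

\begin{lem}\label{alg}
For $w\in X_3$ we have $\|w\|_{W^{1,\infty}}\le K\e^{-3}N_3(w)$. If $N_3(w),N_3(w')\le\e^{m+2}$, then
\[
N_3\bigl((i\e)^{-1}(Q(w)-Q(w'))\bigr)\lesssim\e^{m-3}N_3(w-w').
\]
\end{lem}

\begin{proof}
Let $\|w\|_Y=\|w\|_{H^2}+\e^2\|\na_\h w\|_{H^2}$. On $X_3$,
\[
K^{-1}\e^2\|w\|_Y\le N_3(w)\le K\|w\|_Y,\qquad \|ww'\|_Y\le K\|w\|_Y\|w'\|_Y,
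\]
since $H^2(\Omega)$ is an algebra. By \eqref{mult}, multiplication by $a$ is uniformly bounded for $N_3$. As $\|w\|_Y,\|w'\|_Y\le K\e^m$, we get $N_3(iQ(w)-iQ(w'))\lesssim\e^m\|w-w'\|_Y$. This is the second assertion.

For the first, let $g$ be the even extension to $\R^3$ of a component of $\na w$. The Cauchy-Schwarz inequality gives
\[
\|\widehat g\|_{L^1}\le K\Bigl(\int_{\R^3}\frac{d\xi}{|\xi|^2(1+\e^4|\xi_\h|^2)}\Bigr)^{1/2}\|w\|_Y=K\pi^{3/2}\e^{-1}\|w\|_Y .
\]
Together with $\|w\|_{L^\infty}\le K\|w\|_Y$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1.} Removal of the residual.

Let $v=-(L+\e^2)^{-1}R$. Differentiation in $(t,y)$, justified by difference quotients, gives
\[
(L+\e^2)\cT^\beta v=-\cT^\beta R-\sum_{0\ne\gamma\le\beta}\binom\beta\gamma L_\gamma\cT^{\beta-\gamma}v .
\]
By Lemma \ref{ell}, \eqref{Rstar} and induction, $N_2(\cT^\beta v)\lesssim\eta_\e\e^{m+2}$ for $|\beta|\le2$. In view of \eqref{mult},
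\begin{equation}\label{v}
N_3(v)+N_3(\p_tv)+N_3(i\e v)\lesssim\eta_\e\,\e^{m+2}.
\end{equation}

{\bf Step 2.} The fixed point.

By Duhamel's formula for $w-v$, the problem \eqref{weq} is equivalent to
\[
w(t)=v(t)-S(t,0)v(0)+\int_0^tS(t,\tau)\Bigl(i\e v-\p_tv+(i\e)^{-1}Q(w)\Bigr)(\tau)\,d\tau .
\]
Regard the right side as a map on the ball $\sup_tN_3(w)\le\e^{m+2}$ of $C([0,T_0];X_3)$. By Proposition \ref{P5} and \eqref{v}, its value at $w=0$ has norm at most $C\eta_\e\e^{m+2}$. By Proposition \ref{P5} and Lemma \ref{alg}, its Lipschitz constant is at most $C\e^{m-3}$. Since $m\ge4$ and $\eta_\e\to0$, it is a contraction of the ball for small $\e$. The fixed point satisfies $\sup_tN_3(w)\lesssim\eta_\e\e^{m+2}$, so that
\begin{equation}\label{wfinal}
\sup_{t\le T_0}\|w(t)\|_{W^{1,\infty}}\lesssim\eta_\e\,\e^{m-1}.
\end{equation}

{\bf Step 3.} Conclusion.

The function $\Psi^\e=(a+w)e^{i\vf/\e}$ solves \eqref{GP}. It lies in the stated class, because $\p_t(ae^{i\vf/\e})\in L^\infty(0,T_0;H_0^1\cap L^\infty)$. The difference $W$ of two solutions in this class satisfies $\frac d{dt}\|W\|^2\le C_\e\|W\|^2$ and $W(0)=0$, so it vanishes.

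A function with zero trace and gradient in $L^2(\Omega)$ belongs to $L^6$, by Sobolev's inequality for its odd extension. Applied to $\vf_0^\e$, this shows that the Lipschitz function $\Psi^\e(t)-1$ lies in $L^6$, hence tends to zero at infinity. Applied to $r_\vf^\e$, it gives $\|r_\vf^\e\|_{W^{1,\infty}}\lesssim1$. With $\theta=\e^{m+1}r_\vf^\e$ we have
\[
e^{-i\vf^{\e,m}/\e}(\Psi^\e-\Psi^{a,m})=e^{i\theta}w+(e^{i\theta}-1)a+(a-a^{\e,m}).
\]
The last two terms are $O(\e^m)$ in $W^{1,\infty}$, by \eqref{aphi} and \eqref{coef}. Since $\e\le\eta_\e$, \eqref{final} follows from \eqref{wfinal}. If $\cE_0>0$, we finally decrease $\e_0$ until $C\eta_\e\le\cE_0^{1/2}$ for $\e<\e_0$.
\end{proof}

\end{document}
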